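\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\LS}{\mathcal{L}}
\newcommand{\graph}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The global Markov property of loop soups]{The global Markov property of non-backtracking loop soups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Camia and Lis proved that the non-backtracking loop soup has a spatial Markov property and a Gibbsian edge-occupation field, provided that its partition function is finite. We drop this assumption and find the threshold up to which the Markov property persists. On every infinite graph with degrees at most $\Delta$ and edge weight $x<1/(\Delta-1)$, the soup is Markov across every set of edges, finite or infinite, and the conditional law on each side is an explicit limit of finite Gibbs distributions. This covers the whole subcritical phase of $\IZ^d$. At the critical point of $\IZ^d$, $d\geq3$, we prove the Markov property across periodic cuts. For $\Delta\geq4$ the threshold cannot be raised: just above it, on the product of a regular tree with an edge, the soup exists but is not Markov across the cut between the two layers.
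\end{abstract}

\maketitle

\section{Introduction}

A random field on a graph is \emph{locally Markov} if the inside and the outside of a finite region are independent given the values on its boundary. It is \emph{globally Markov} if the same holds for infinite regions, such as half-spaces. The first property is built into the definition of a nearest-neighbor Gibbs measure. The second is what allows one to regard a lattice direction as time and the field as a Markov chain, and it does not follow from the first. It holds under Dobrushin's uniqueness condition and for the plus and minus states of attractive systems \cite{AHO,Fol,Gol}, but it can fail even for extremal Gibbs measures \cite{Isr,Kes}.

In this paper we study the question for the non-backtracking loop soup of Camia and Lis \cite{CL}. They showed that its edge-occupation field is a Gibbs measure on spin networks, and that conditioning on this field along a set of edges decouples the pieces into which the set cuts the graph \cite[Theorems 3.1 and 3.3]{CL}. Werner \cite{Wer} and Le Jan \cite{LeJ} obtained analogous results for loops that may backtrack, and the related question of reflection positivity was recently studied for all intensities in \cite{LeJ26}.

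The Markov property in \cite{CL,Wer,LeJ} is proved by comparing the weights of finite configurations, which requires that finitely many loops cross the cut. In \cite{CL} this is ensured by assuming that the partition function is finite, an assumption that fails on $\IZ^d$ for every value of the edge weight. The property is nevertheless invoked across an infinite line in \cite[Lemma 8.1]{CL} and \cite[Proposition 3.2]{BCL}, in order to derive reflection positivity. Reflection positivity passes to infinite-volume limits, but conditional independence need not. The general criteria mentioned above are also ill suited to a field with a parity constraint at every vertex.

We show that the extension to infinite cuts is false in general. The two sides of a cut can share a parity that is invisible on the cut itself. We also show that this never happens when the total weight of the walks leaving an edge is bounded, and that on a natural family of graphs it starts to happen as soon as the edge weight exceeds the value at which this total weight diverges.

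Several ideas come from elsewhere. Our counting lemma is a version with open ends of \cite[Lemma 3.2]{CL}. We approximate the conditional law by a monomer-dimer model \cite{HL} and compare the two along alternating paths, as in van den Berg's disagreement argument \cite{vdB} and in the switching lemma for random currents \cite{Aiz}. The counterexample adapts the stability argument for parity-check codes of Richardson, Shokrollahi and Urbanke \cite{RSU}. Its threshold is governed by a Bhattacharyya coefficient, as in the planted matching problem \cite{DWXY}. What is specific to the loop soup is that the relevant sums over switched configurations can be evaluated in terms of the Green's function.

\section{Discussion of the main results}

Let $\LS$ be the soup on an infinite graph with edge weights $x_e$, and let $N$ be its edge-occupation field; precise definitions are given in the next section. We say that $\LS$ is \emph{Markov across} a set of edges $H$ if, given $N|_H$, the loops and arcs in the different components of the graph cut along $H$ are independent. The relevant parameter is
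\[
\kappa=\sup_{v}\sum_{e\ni v}\frac{x_e}{1+x_e},
\]
which appears in \cite[Theorem 4.3]{CL}. On a $\Delta$-regular graph with $x_e\equiv x$, one has $\kappa<1$ exactly when $x<1/(\Delta-1)$.

\begin{enumerate}
\item If $\kappa<1$, the soup is Markov across \emph{every} set of edges (Theorem~\ref{thm:global}(a)).
\item In that case, the conditional law in a component depends only on the component and on its boundary values. It is the limit of an explicit sequence of finite Gibbs distributions (Theorem~\ref{thm:global}(b)).
\item The conditioned field forgets distant boundary conditions exponentially fast on average, uniformly in $H$. In particular it is an extremal Gibbs measure (Theorem~\ref{thm:global}(c)).
\item If $\kappa=1$ and the soup exists, it is Markov across every periodic set of edges (Theorem~\ref{thm:periodic}).
\item There are vertex-transitive graphs with constant weights and $\kappa$ arbitrarily close to $1$ on which the soup exists and the Markov property fails (Theorem~\ref{thm:sharp}).
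\end{enumerate}

On $\IZ^d$ with constant weights, the occupation field is finite for $x<x_c=1/(2d-1)$, and at $x_c$ it is finite only if $d\geq3$ \cite[Section 5]{CL}. Points (1)--(3) therefore settle the planar case completely, and all dimensions below $x_c$. Point (4) covers hyperplanes, slabs and all other periodic cuts at $x_c$. We do not settle the case of a non-periodic cut when $\kappa=1$.

\section{The loop soup on an infinite graph}\label{sec:def}

Let $\graph=(V,E)$ be an infinite connected simple graph with degrees at most $\Delta$, and with edge weights $x_e$ bounded away from $0$ and $\infty$. We use the letters $p,q$ for directed edges. We write $-p$ for the reversal of $p$, and $x_p$ for the weight of the underlying edge.

A \emph{walk} of length $|\gamma|=n\geq0$ is a sequence $\gamma=(\gamma_0,\dots,\gamma_n)$ of directed edges, each starting where the previous one ends, with $\gamma_i\neq-\gamma_{i-1}$. Its weight is $x(\gamma)=\prod_{i=1}^n(x_{\gamma_{i-1}}x_{\gamma_i})^{1/2}$. A \emph{loop} $\ell$ is a walk with $n\geq1$ and $\gamma_0=\gamma_n$, taken up to cyclic shift and reversal. We put $\mu(\ell)=x(\ell)/m_\ell$, where $m_\ell$ is the order of its rotational symmetry. For a finite multi-set $T$ of loops and unoriented walks, let
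\[
w(T)=\prod_\ell\frac{\mu(\ell)^{\#\ell}}{(\#\ell)!}\prod_\gamma\frac{x(\gamma)^{\#\gamma}}{(\#\gamma)!},
\]
where $\#$ denotes multiplicity in $T$.

The \emph{Green's function} $G(p,q)$ is the total weight of the walks from $p$ to $q$. \emph{Throughout the paper we assume that $G$ is finite.} The soup $\LS$ is the Poisson process with intensity $\mu$, and $N(e)$ is the number of times its loops traverse $e$. If $p$ is an orientation of $e$, rooting the loops at $p$ gives
\begin{equation}\label{eq:moments}
\E N(e)=G(p,p)-1,\qquad \operatorname{Var}N(e)\leq G(p,p)^2+G(p,-p)G(-p,p).
\end{equation}

Let $\Lambda(p,q)$ be the weight of the one-step walk from $p$ to $q$, or zero if there is none, and let $\chi=\sup_p\sum_qG(p,q)$. The function $u(p)=\sqrt{x_p}/(1+x_p)$ is bounded away from $0$ and $\infty$, and if $\kappa\leq1$ then
\begin{equation}\label{eq:super}
\Lambda u(p)\leq\sqrt{x_p}\Big(\kappa-\frac{x_p}{1+x_p}\Big)\leq\kappa\,u(p).
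\end{equation}
Hence $\kappa<1$ implies $\chi<\infty$. If $\chi<\infty$, the function $u_0=\sum_qG(\cdot,q)$ takes values in $[1,\chi]$ and satisfies $\Lambda u_0=u_0-1\leq(1-1/\chi)u_0$, so that
\begin{equation}\label{eq:decay}
\sum_q\Lambda^n(p,q)\leq\chi(1-1/\chi)^n .
\end{equation}

Fix $H\subset E$ and write $W=N|_H$. Cutting each edge of $H$ in the middle produces a graph $\graph_H$. We call the new half-edges \emph{ports}, and we identify a directed edge $p$ of $H$ with the half-edge attached to its head. A function on $H$ is also regarded as a function on ports, so that $W_p=W_{-p}$.

An \emph{arc} is an unoriented walk of positive length whose first and last edges, and no others, belong to $H$. The arc $(p,\dots,-q)$ has one end at the port $p$ and one at the port $q$. We write $N_S(p)$ for the number of ends at $p$ of the arcs in a multi-set $S$. Cutting the loops of $\LS$ along $H$ gives a multi-set $\LS_H$ of arcs and of loops that avoid $H$. The soup is \emph{Markov across $H$} if the restrictions of $\LS_H$ to the components of $\graph_H$ are independent given $W$.

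Let $U\subset V$ be finite. A port is \emph{in $U$} if its head is. A loop or arc is \emph{in $U$} if all the vertices at which it passes from one edge to the next are. Let $\graph_1$ be a union of components of $\graph_H$, let $\xi$ assign an element of $\IN=\{0,1,\dots\}$ to each of its ports, and let $\varepsilon>0$. We define a probability measure on finite multi-sets $S$ of loops and arcs of $\graph_1$ in $U$ by
\begin{equation}\label{eq:soft}
\IP^\varepsilon_{\graph_1,U,\xi}(S)\;\propto\;w(S)\prod_{p}\frac{\varepsilon^{\xi_p-N_S(p)}}{(\xi_p-N_S(p))!}\,\mathbf 1\{N_S(p)\leq\xi_p\},
\end{equation}
the product being over the ports of $\graph_1$ in $U$. This is the finite soup of loops and arcs of \cite{CL} with a softened boundary condition, and it is a product measure over the components of $\graph_1$. If $\graph_1$ lies in $U$ and $\xi$ is attainable, letting $\varepsilon\to0$ recovers the conditional law of \cite[Theorem 3.3]{CL}.

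\begin{theorem}[Global Markov property]\label{thm:global}
Assume that $\chi<\infty$, which is the case if $\kappa<1$. Let $H\subset E$ be arbitrary.
\begin{enumerate}
\item[(a)] The soup is Markov across $H$.
\item[(b)] Let $B_r$ be the ball of radius $r$ around a fixed vertex, and let $\varepsilon_r=e^{-\sqrt r}$. Almost surely, for each component $\graph_1$ of $\graph_H$, the conditional law given $W$ of the restriction of $\LS_H$ to $\graph_1$ is
\[
\lim_{r\to\infty}\IP^{\varepsilon_r}_{\graph_1,B_r,W},
\]
in the sense that the joint law of any finitely many multiplicities converges.
\item[(c)] There are $C,c>0$, depending only on $\Delta$ and $\chi$, with the following property. Let $K$ be a finite set of edges, $f$ a $[0,1]$-valued function of $N|_K$, and $U$ a finite set containing all vertices within distance $r$ of $K$. Then
\[
\E\big|\E(f\mid W,N_{\mathrm{out}})-\E(f\mid W)\big|\leq C|K|e^{-cr},
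\]
where $N_{\mathrm{out}}$ is the restriction of $N$ to the edges with an endpoint outside $U$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Periodic cuts]\label{thm:periodic}
Assume that $\kappa\leq1$. Suppose that a group $\Gamma\cong\IZ^k$ of weight-preserving automorphisms of $\graph$ preserves $H$ and acts on it freely with finitely many orbits. Then the soup is Markov across $H$.
\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\Delta\geq4$. Let $\graph$ consist of two copies of the $(\Delta-1)$-regular tree, with a rung joining the two copies of each vertex, and let $x_e\equiv x$. The Green's function is finite for all $x$ in a neighborhood of $1/(\Delta-1)$. For every $x>1/(\Delta-1)$ at which it is finite, the two copies of the occupation field on the tree are not independent given the occupation field on the rungs.
\end{theorem}

All three proofs use a description of the soup in terms of matchings. Let $b\in\IN^H$ have finite support, and put $|b|=\sum_eb_e$ and $b!=\prod_eb_e!$. The \emph{sources} of $b$ are the pairs $(p,i)$, where $p$ is a port and $1\leq i\leq b_p$. We also allow finitely many \emph{extra sources}, each with its own name and attached to a prescribed port.

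A \emph{link} between distinct sources $s$ and $t$ is an arc read from the port of $s$ to the port of $t$; read backwards, it is the same link. A \emph{matching} $M$ is a set of links that uses no source twice and uses every extra source. It is \emph{perfect} if it uses all sources. Let $x(M)$ be the product of the weights of its arcs, and let
\[
\wt(b,M)=x(M)/b! .
\]
If $X$ is a multi-set of arcs with $N_X\leq b$, then distributing the ends of its arcs among the sources gives
\begin{equation}\label{eq:count}
\sum_{M\text{ with arcs }X}x(M)=w(X)\prod_p\frac{b_p!}{(b_p-N_X(p))!},
\end{equation}
where the matchings have no extra sources.

We \emph{glue} $(b,M)$ by identifying $(p,i)$ with $(-p,i)$, so that the two form one crossing of an edge of $H$. The arcs then join up into loops that visit $H$ and into open walks, possibly of length zero. Each end of an open walk is an extra source, whose name it keeps, or an unmatched source. Read from an extra source at the port $p$, the walk starts with $p$. Read from an unmatched source at $p$, it starts with $-p$.

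\begin{lemma}[Gluing]\label{lem:glue}
Let $T$ be a finite multi-set of loops that visit $H$ and of unoriented walks that start and end in $H$, with some ends assigned to extra sources. The pairs $(b,M)$ that glue to $T$ have total weight $w(T)$, where walks with named ends count as distinct.
\end{lemma}

\begin{proof}
The multi-set $T$ determines $b$, since $b_e$ is the number of occurrences of $e$ in $T$ other than as an end at an extra source. Make repeated loops and walks distinguishable, orient them, and root the loops. All crossings are now distinguishable, and there are $b!$ ways to number the crossings of the edges of $H$. Each numbering gives a matching that glues to $T$, and all such matchings arise in this way.

Two numberings give the same matching exactly when they differ by a symmetry of $T$, and the symmetries act freely on the numberings. A non-backtracking loop or walk never equals its reversal. The symmetries therefore consist of permutations of identical copies and of rotations of loops, and there are $\prod_\ell(\#\ell)!\,m_\ell^{\#\ell}\prod_\gamma(\#\gamma)!$ of them. Since $x(M)$ is the product of the weights $x(\cdot)$ of the elements of $T$, the lemma follows.
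\end{proof}

Let $\KK$ be a set of loops visiting $H$, with $\mu(\KK)<\infty$. Take the loops of $\LS$ that belong to $\KK$, and number their crossings of each edge of $H$ uniformly at random. By Lemma~\ref{lem:glue}, this produces each perfect matching whose loops all lie in $\KK$ with probability
\begin{equation}\label{eq:law}
\wt(b,M)\,e^{-\mu(\KK)} .
\end{equation}

\begin{remark}\label{rem:finite}
If $H$ is finite, we can take for $\KK$ all loops that visit $H$. For fixed $b$, the weight \eqref{eq:law} factorizes over the components of $\graph_H$, so the soup is always Markov across finite sets. Applied to the edge boundary of a finite region, this shows that $N$ is an infinite-volume Gibbs measure for the Hamiltonian of \cite[Theorem 3.1]{CL}. Its conditional law given $N|_H$, for any $H$, is then a Gibbs measure on $\graph_H$. Theorem~\ref{thm:global}(c) implies that this measure is almost surely tail trivial, that is, extremal.
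\end{remark}

\section{The subcritical regime}\label{sec:sub}

In this section we assume that $\chi<\infty$ and prove Theorem~\ref{thm:global}. The letters $C,c$ denote positive constants that depend only on $\Delta$ and $\chi$. For a finite $U\subset V$, let $\FF_U$ be generated by $W$ and by the loops and arcs of $\LS_H$ that are not in $U$.

\begin{proposition}\label{prop:main}
Let $K$ be a finite set of ports at distance at least $r\geq1$ from $V\setminus U$, and let $\varepsilon\in(0,1)$. Let $f$ be a $[0,1]$-valued function of the multiplicities of the arcs with an end in $K$ and of the loops in $U$ that avoid $H$. Then
\[
\E\big|\E(f\mid\FF_U)-\IP^\varepsilon_{\graph_H,U,W}(f)\big|\leq C|K|\big(\varepsilon^2+\varepsilon^{-2}e^{-cr}\big)^c .
\]
\end{proposition}

We couple the two measures as follows. Let $\KK$ be the set of loops that visit both $H$ and $U$, which has finite mass by \eqref{eq:moments}. Let $(b,M)$ be the random perfect matching of \eqref{eq:law}. Note that $b=W$ at all ports in $U$. Given all this and the rest of the soup, let $M'$ be a random matching of the sources in $U$ by arcs in $U$, with law
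\[
\pi_b(M')\propto x(M')\,\varepsilon^{\#\{\text{sources in $U$ not used by }M'\}} .
\]
By \eqref{eq:count}, the arcs of $M'$, together with the loops of $\LS$ in $U$ that avoid $H$, have law $\IP^\varepsilon_{\graph_H,U,W}$ given $\FF_U$.

A source in $U$ is a \emph{monomer} if it is not used by $M'$. It is \emph{exposed} if its arc in $M$ is not in $U$. The links of $M'$ and the links of $M$ whose arcs are in $U$ form alternating cycles, possibly of length two, and alternating paths. Following such a path, one can only stop at a monomer, after a link of $M$, or at an exposed source, after a link of $M'$.

Let $n_p$ be the expected number of monomers at the port $p$, and let $D_p$ be the number of exposed sources at $p$. For a walk $\gamma$ that starts and ends in $H$, let $D_q(\gamma)$ be the number of ends at $q$ of those arcs of $\gamma$ that are not in $U$. Put
\[
\delta_p=\E D_p+\sum_q\ \sum_{\gamma:\,\pm p\to-q}x(\gamma)\big(\E D_q+D_q(\gamma)\big).
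\]
Here and below, $p$ and $q$ range over the ports in $U$.

\begin{lemma}[Switching]\label{lem:switch}
We have $n_p\leq\chi\varepsilon^2+\delta_p$. Moreover, for each $i\geq1$, the probability that the source $(p,i)$ exists and does not lie on an alternating cycle is at most
\[
n_p+\sum_q\min\{G(p,q),n_q\}+\varepsilon^{-2}\delta_p .
\]
\end{lemma}

\begin{proof}
Consider an alternating path with at least one link, each end of which is of one of two types. An end of the \emph{first type} is a monomer, whose link on the path belongs to $M$. An end of the \emph{second type} is a source whose link on the path belongs to $M'$.

We \emph{switch} the path by moving its links from $M$ to $M'$ and vice versa, and call the result $(\tilde M,\tilde M')$. An end of the first type becomes unmatched in $\tilde M$ and matched in $\tilde M'$. An end of the second type becomes unmatched in $\tilde M'$ and keeps its old link in $\tilde M$; the link moved from $M'$ is attached instead to a new extra source at the same port. If $j$ is the number of ends of the first type minus the number of ends of the second type, then
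\[
\wt(b,M)\,\pi_b(M')=\varepsilon^{j}\,\wt(b,\tilde M)\,\pi_b(\tilde M') .
\]

Given the two ends, $(M,M')$ can be recovered from $(\tilde M,\tilde M')$. Indeed, the switched path is the alternating path of $(\tilde M,\tilde M')$ that joins the two unmatched or extra sources of $\tilde M$. Furthermore, $(b,\tilde M)$ glues to one open walk $\gamma$ and to loops in $\KK$, because each of its loops is either an old loop or contains an arc in $U$.

We may therefore bound the expected number of paths of a given kind by summing over $(b,\tilde M,\tilde M')$ and over the labels of the ends of the second type. The sum over $\tilde M'$ is at most one. By Lemma~\ref{lem:glue} and \eqref{eq:law}, the sum over $(b,\tilde M)$ gives weight $x(\gamma)$ to the open walk and the law of $\LS\cap\KK$ to the loops. There are four cases.

\begin{enumerate}
\item[(i)] \emph{From a monomer at $p$ to another monomer.} Here $j=2$, and $\gamma$ starts with $-p$. The expected number of such paths is at most $\chi\varepsilon^2$.
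\item[(ii)] \emph{From a monomer at $p$ to an exposed source at $q$.} Here $j=0$, and $\gamma$ goes from $-p$ to $-q$. The last end is still exposed in $\tilde M$, and its arc belongs to a loop or to $\gamma$. Summing over its label gives the bound $\sum_{\gamma:-p\to-q}x(\gamma)(\E D_q+D_q(\gamma))$.
\item[(iii)] \emph{From $(p,i)$, starting with its link in $M'$, to a monomer at $q$.} Here $j=0$, and $\gamma$ goes from $p$ to $q$. The probability is at most $G(p,q)$, and trivially it is also at most $n_q$.
\item[(iv)] \emph{From $(p,i)$, starting with its link in $M'$, to an exposed source at $q$.} Here $j=-2$, and $\gamma$ goes from $p$ to $-q$. As in (ii), the probability is at most $\varepsilon^{-2}\sum_{\gamma:p\to-q}x(\gamma)(\E D_q+D_q(\gamma))$.
\end{enumerate}

A monomer is either exposed or the start of a path as in (i) or (ii), which proves the first claim. A source that does not lie on a cycle is either a monomer or the start of a path as in (iii) or (iv), which proves the second.
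\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\mathcal C$ be the event that all sources at the ports of $K$ lie on alternating cycles. On $\mathcal C$, exchange the links of $M$ and $M'$ along these cycles. This is a measure-preserving involution of $\mathcal C$. It leaves the variables generating $\FF_U$ unchanged, and it exchanges the values of $f$ computed from $M$ and from $M'$. Hence, for any $\FF_U$-measurable $g$ with $|g|\leq1$,
\[
\big|\E(gf)-\E\big(g\,\IP^\varepsilon_{\graph_H,U,W}(f)\big)\big|\leq\IP(\mathcal C^c).
\]
It remains to bound $\IP(\mathcal C^c)$.

An exposed source lies on a loop that leaves $U$, so \eqref{eq:decay} gives $\E D_q\leq Ce^{-c\dist(q,V\setminus U)}$. Also, $D_q(\gamma)\leq2|\gamma|$, and $D_q(\gamma)=0$ unless $\gamma$ leaves $U$. Split the sum defining $\delta_p$ according to whether $|\gamma|$ exceeds half of $\dist(p,V\setminus U)$. Using \eqref{eq:decay} again, we get $\delta_p\leq Ce^{-c\dist(p,V\setminus U)}$. After decreasing $c$, we therefore have $c\leq1$ and $\delta_q\leq Ce^{-cr}$ for all ports $q$ within distance $r/2$ of $K$.

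Put $\eta=\varepsilon^2+\varepsilon^{-2}e^{-cr}$. We may assume that $\eta<1$. Since $\eta\geq e^{-r/2}$, the integer $t=\lfloor\log(1/\eta)/(2\log\Delta)\rfloor$ is at most $r/2$. Let $p\in K$. In the sum of Lemma~\ref{lem:switch}, we use $n_q\leq C\eta$ for the ports within distance $t$ of $p$, and $G(p,q)$ for the others. The probability in that lemma is then at most
\[
C\Delta^t\eta+Ce^{-ct}\leq C\eta^{c'}
\]
for some $c'>0$. Since $\IP(W_p>J)\leq\chi/J$, a union bound gives $\IP(\mathcal C^c)\leq|K|(CJ\eta^{c'}+\chi/J)$. We conclude by taking $J=\lceil\eta^{-c'/2}\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $f$ be the indicator that finitely many given loops and arcs have given multiplicities in $\LS_H$. Since $W$ is $\FF_U$-measurable, the bound of Proposition~\ref{prop:main} also holds with $\E(f\mid W)$ in place of $\E(f\mid\FF_U)$. For $U=B_r$ and $\varepsilon=\varepsilon_r$, this bound is summable in $r$. Hence $\IP^{\varepsilon_r}_{\graph_H,B_r,W}(f)\to\E(f\mid W)$ almost surely, simultaneously for all the countably many such $f$. The approximating measures are products over the components of $\graph_H$, which proves (a) and (b).

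For (c), let $t\leq r/2$. By \eqref{eq:decay}, a loop longer than $t$ visits $K$ with probability at most $C|K|e^{-ct}$. Outside this event, $f$ agrees with a function $f'$ of the loops in $U$ that avoid $H$ and of the arcs with an end within distance $t+1$ of $K$. Apply Proposition~\ref{prop:main} to $f'$, with $\varepsilon=e^{-c_0r}$ for a small constant $c_0$. This gives
\[
\E\big|\E(f\mid\FF_U)-\E(f\mid W)\big|\leq C|K|\big(e^{-ct}+\Delta^te^{-cr}\big).
\]
Take $t$ to be a small multiple of $r$, and note that $N_{\mathrm{out}}$ is $\FF_U$-measurable.
\end{proof}

\section{Periodic cuts at criticality}\label{sec:crit}

When $\kappa=1$, the sums in Lemma~\ref{lem:switch} may diverge, and we argue differently. We glue together the two sides of two conditionally independent soups. We show that, up to a small exponential cost, the law of the result is dominated by that of a Poisson soup with few open walks. A large deviation bound then identifies its local statistics.

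\begin{proof}[Proof of Theorem \ref{thm:periodic}]
\emph{Step 1: reduction to two sides.}
It suffices to show that any component $\graph_1$ is conditionally independent of any finite collection of other components. Let $\Gamma_1$ be the stabilizer of $\graph_1$. Since $\Gamma/\Gamma_1$ is residually finite, there is a finite-index subgroup $\Gamma'\supset\Gamma_1$ such that the union $V_1$ of the $\Gamma'$-translates of $\graph_1$ contains no member of the collection. The edge boundary of $V_1$ is a subset of $H$ with finitely many $\Gamma'$-orbits. Conditional independence of two sides is preserved when we further condition on variables from each side separately.

We may therefore assume that $H$ is the edge boundary of a $\Gamma$-invariant set $V_1$, and prove that $V_1$ and $V_2=V\setminus V_1$ are conditionally independent. By Remark~\ref{rem:finite}, we may also assume that $H$ is infinite.

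Let $X$ and $Y$ be the multi-sets of arcs of $\LS_H$ in $V_1$ and $V_2$. Each edge of $H$ has one port on each side, so we regard $N_X$ and $N_Y$ as functions on $H$. The loops that avoid $H$ form independent soups on the two sides, and $W$ is a function of $X$. It is thus enough to prove that
\begin{equation}\label{eq:goal}
\E\big[\E(f\mid W)\,\E(g\mid W)\big]=\E(fg)
\end{equation}
whenever $f=f(X)$ and $g=g(Y)$ take values in $[0,1]$ and depend on finitely many multiplicities.

Let $H_0$ be a set of orbit representatives, and let $\rho=\sum_{e\in H_0}\E N(e)$. Let $F$ be the union of the translates of $H_0$ by $z\in\{1,\dots,n\}^k$, and let $W_F=W|_F$. Write $f_z,g_z$ for the translates of $f,g$, and put
\[
\Psi(X,Y)=n^{-k}\sum_{z\in\{1,\dots,n\}^k}f_z(X)g_z(Y).
\]
Adding one arc changes $\Psi$ by at most $C_0n^{-k}$, where $C_0$ depends only on $f$ and $g$.

Let $\LS$ and $\LS'$ be conditionally independent copies of the soup given $W_F$. From now on, $X$ is taken from $\LS$ and $Y$ from $\LS'$, while $\E(fg)$ still refers to a single soup. By invariance and martingale convergence, $\E\Psi(X,Y)$ converges to the left side of \eqref{eq:goal} as $n\to\infty$. We will show that $\Psi(X,Y)\to\E(fg)$ in probability.

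\smallskip\noindent
\emph{Step 2: domination.}
Call a loop \emph{inner} if it visits $H$ and does so only in $F$. Let $Z$ be the exponential of the total $\mu$-mass of the inner loops. Let $X^\circ\subset X$ and $Y^\circ\subset Y$ be the arcs that come from inner loops. Let $a,a'\in\IN^F$ be the occupation fields on $F$ of the remaining loops of $\LS$ and $\LS'$.

We have $a_e\leq N(e)$, and $\IP(a_e\neq0)$ tends to zero as the distance from $e$ to $H\setminus F$ grows. By \eqref{eq:moments},
\begin{equation}\label{eq:few}
\E\big(|a|+\log a!\big)=o(n^k),
\end{equation}
and the same holds for $a'$. In particular, $\Psi(X,Y)-\Psi(X^\circ,Y^\circ)\to0$ in probability.

For $b\in\IN^F$ and $a,a'\leq b$, put
\[
\omega(b,a,a';X,Y)=\frac{b!\,w(X)w(Y)}{a!\,a'!}\,\mathbf 1\{N_X=b-a,\ N_Y=b-a'\}.
\]
By \eqref{eq:count}, this is the total weight $\wt$ of the matchings with arcs $X$ and $Y$, which leave $a$ sources unmatched in $V_1$ and $a'$ in $V_2$. We omit arguments of $\omega$ to indicate that they have been summed over. Let $Z_1(b)=\sum_{N_X=b}w(X)$ and $Z_2(b)=\sum_{N_Y=b}w(Y)$.

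The inner loops are independent of the others. By \eqref{eq:count} and \eqref{eq:law}, the probability that $(W_F,a,a',X^\circ,Y^\circ)$ takes an admissible value $(b,a,a',X,Y)$ is
\begin{align}
&\frac{\IP(a)\,(b-a)!\,w(X)Z_2(b-a)\cdot\IP(a')\,(b-a')!\,Z_1(b-a')w(Y)}{Z^2\,\IP(W_F=b)}\notag\\
&\qquad\leq a!\,a'!\;\frac{\omega(b,a,a';X,Y)\;\omega(b,a',a)}{Z^2\,\IP(W_F=b)},\label{eq:mixed}
\end{align}
where we used $(b-a)!\leq b!/a!$ and the same inequality for $a'$.

For $\theta,h\in(0,1)$, let $\tilde\omega=\theta^{|b|}h^{|a|+|a'|}\omega$. Let $\tilde Z$ be the total mass of $\tilde\omega$, and let $\tilde\IP=\tilde\omega/\tilde Z$. By Lemma~\ref{lem:glue}, $\tilde\IP$ is obtained by cutting two independent Poisson processes:
\begin{itemize}
\item inner loops, with intensity $\theta^{j}\mu(\ell)$;
\item unoriented walks that start and end in $F$ and avoid $H\setminus F$, with intensity $h^2\theta^{j}x(\gamma)$.
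\end{itemize}
In both cases $j$ is the number of occurrences of edges of $F$. By \eqref{eq:super}, the kernel $\Lambda(p,q)u(q)/u(p)$ is sub-Markovian. Hence the walks from a given edge that end at their $j$-th visit to $F$ have total weight at most $\sup u/\inf u$. It follows that
\begin{equation}\label{eq:Ztilde}
\tilde Z\leq Z\exp\big(C_1h^2n^k/(1-\theta)\big),
\end{equation}
with $C_1$ independent of $n$, $\theta$ and $h$.

Fix $\varepsilon,\eta>0$. Choose $\theta$ so close to $1$ that $\theta^{-2(\rho+\varepsilon)}\leq e^\eta$, and then choose $h$ with $C_1h^2/(1-\theta)\leq\eta$. Let $\mathcal E$ be the event that, with $b=W_F$,
\[
|b|\leq(\rho+\varepsilon)n^k,\qquad a!\,a'!\,h^{-2(|a|+|a'|)}\leq e^{\eta n^k},\qquad\tilde\IP(b)\leq e^{\eta n^k}\IP(W_F=b).
\]
Then $\IP(\mathcal E)\to1$. The first condition follows from the ergodic theorem, since $\Gamma$ acts freely on the loops that visit $H$. The second follows from \eqref{eq:few}, and the third fails with probability at most $e^{-\eta n^k}$.

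Now replace both factors $\omega$ in \eqref{eq:mixed} by $\tilde\omega$, and use $\tilde\omega(b,a',a)\leq\tilde Z\,\tilde\IP(b)$ together with \eqref{eq:Ztilde}. For any set $\mathcal B$ of pairs of multi-sets of arcs, we obtain
\begin{equation}\label{eq:dom}
\IP\big(\mathcal E,\ (X^\circ,Y^\circ)\in\mathcal B\big)\leq e^{5\eta n^k}\,\tilde\IP\big(\mathcal B,\ |b|\leq(\rho+\varepsilon)n^k\big).
\end{equation}

\smallskip\noindent
\emph{Step 3: large deviations.}
Call a loop \emph{short} if it visits $H$ and has length at most $R$. Consider the $\Gamma$-invariant Poisson process of short loops with intensity $\theta^j\mu(\ell)$, where $j$ counts the crossings of $H$. Let $N^\theta,X^\theta,Y^\theta$ be its occupation field and its arcs. We can choose $R$, $J$ and $\theta_0<1$, depending on $\varepsilon$, such that for all $\theta\in[\theta_0,1]$,
\[
\sum_{e\in H_0}\E\min\{N^\theta(e),J\}>\rho-\varepsilon,\qquad\big|\E f(X^\theta)g(Y^\theta)-\E(fg)\big|<\varepsilon .
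\]

The translates of these two observables are bounded and have a finite range of dependence in $z$. For all but $o(n^k)$ values of $z$, they depend only on inner loops. Split the box into residue classes and apply Hoeffding's inequality. We find $c>0$, independent of $\theta\geq\theta_0$ and $h$, such that for large $n$ the following holds with $\tilde\IP$-probability at least $1-e^{-cn^k}$: the short loops cross $F$ at least $(\rho-2\varepsilon)n^k$ times, and the value of $\Psi$ computed from them alone is within $2\varepsilon$ of $\E(fg)$.

If in addition $|b|\leq(\rho+\varepsilon)n^k$, the remaining loops and the open walks contain at most $3\varepsilon n^k$ arcs. Thus, for
\[
\mathcal B=\big\{|\Psi-\E(fg)|>(2+3C_0)\varepsilon\big\},
\]
the right side of \eqref{eq:dom} is at most $e^{(5\eta-c)n^k}$. Taking $\eta<c/5$ and $\theta\geq\theta_0$ in Step 2 gives $\IP((X^\circ,Y^\circ)\in\mathcal B)\to0$. Since $\varepsilon$ is arbitrary, \eqref{eq:goal} follows.
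\end{proof}

\section{Failure above the threshold}\label{sec:fail}

In this section we prove Theorem~\ref{thm:sharp}. Put $k=\Delta-1\geq3$, and let $T$ be the $k$-regular tree, so that $\graph$ has vertex set $T\times\{1,2\}$. Each directed edge of $\graph$ has $k$ continuations. Let $W$ be the occupation field on the rungs.

We first check that the soup exists beyond $x=1/k$. Fix an end of $T$, and let the height of a vertex increase by one with each step towards it. Let $\phi(p)$ be $(3/2)$ raised to the height of the head of $p$, multiplied by $2/3$ if $p$ points downwards. The ratio $\Lambda\phi(p)/(x\phi(p))$ equals
\[
\tfrac52+\tfrac49(k-2),\qquad\tfrac32+\tfrac23(k-1),\qquad\tfrac32+\tfrac49(k-1)
\]
for upward edges, downward edges and rungs respectively. All three numbers are smaller than $k$. Hence, for $x$ near $1/k$, we have $\Lambda\phi\leq\theta\phi$ with $\theta<1$, and $G$ is finite.

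From now on we fix any $x>1/k$ at which $G$ is finite. Necessarily $x<1$, because $\graph$ contains cycles. Constants may depend on $k$ and $x$.

For a directed edge $e$ of $T$, let $e^1,e^2$ be its two copies, and let $T_e$ be the subtree lying ahead of $e$. The \emph{state} of $e$ is $\sigma_e=(N(e^1),N(e^2))$, and we abbreviate $(0,0)$ and $(1,1)$ to $0$ and $1$. By Remark~\ref{rem:finite}, given the states of finitely many tree edges, the pieces into which they divide $\graph$ are independent. For $j\in\{0,1\}$, let $\nu_j$ be the law of $W$ over $T_e$ given $\sigma_e=j$. The \emph{overlap} $\ov(\alpha,\beta)$ of two finite measures is the total mass of $\alpha\wedge\beta$. Our goal is to show that $\ov(\nu_0,\nu_1)>0$.

Let $\zeta\in(0,\infty)$ be the total weight of the arcs over $T_e$ that join $e^1$ to $e^2$. Let $Z_*<\infty$ be the exponential of the $\mu$-mass of the loops that visit $e^1$ or $e^2$. Cut $\graph$ along the copies of $e$ and of $s$ further edges of $T_e$. Lemma~\ref{lem:glue} and \eqref{eq:law} give the following rule. Given $\sigma_e=j$, the probability that these $s$ edges have prescribed states in $\{0,1\}$, and that the pieces over $T_e$ contain prescribed links, is
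\begin{equation}\label{eq:rule}
\frac{\text{product of the weights of the links}}{\zeta^{\,j}Z'},\qquad1\leq Z'\leq Z_*^s .
\end{equation}
Here $\log Z'$ is the mass of the loops over $T_e$ that visit a copy of one of the $s$ edges. In addition, each piece carries an independent loop soup.

Let $e_0,\dots,e_L$ be a non-backtracking directed path in $T$, with $L\geq1$. We call the part of $\graph$ over $T_{e_0}\setminus T_{e_L}$ a \emph{block}. Let $P_0$ be the law of the rung occupation field of the soup in the block. Let $P_1$ be the measure obtained by adding to this soup two links that match four sources, one on each copy of $e_0$ and $e_L$, weighted by the product of their weights. By \eqref{eq:rule}, the total mass of $P_1$ is at most $Z_*$.

\begin{lemma}\label{lem:block}
There is $c>0$ such that, for all $L\geq1$,
\[
\ov(P_0\otimes P_1,P_1\otimes P_0)\geq\frac cL\Big(\frac{kx}{k-1}\Big)^{2L}.
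\]
\end{lemma}

\begin{proof}
Let $g$ and $g'$ be the total weights of the walks through the block from $e_0^1$ to $e_L^1$ and to $e_L^2$ respectively. Adding or removing a rung just before the last edge maps walks of the second kind injectively to walks of the first kind. Hence $g\geq xg'$.

For the weight $1/k$, the matrix $\Lambda$ is stochastic, and the corresponding walk is transient. By symmetry, the walk started from $e_0^1$ has a positive probability of never using a copy of $e_0$ again. On this event it eventually uses a copy of one of the $(k-1)^L$ possible edges $e_L$. It needs at least $L$ steps to do so, and passing from $1/k$ to $x$ multiplies the weight of each step by $kx>1$. Thus $(k-1)^L(g+g')\geq c(kx)^L$, and
\begin{equation}\label{eq:g}
g\geq c\,\big(kx/(k-1)\big)^L .
\end{equation}

Next we show that
\begin{equation}\label{eq:aff}
\int\sqrt{dP_0\,dP_1}\geq g .
\end{equation}
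Restrict the block to a large finite subtree, and cut it along the rungs. For rung values $b$, let $\Phi_0(b)$ be the total weight of the perfect matchings in one layer. Let $\Phi_1(b)$ be the same quantity with an extra source on the copy of $e_0$ and another on the copy of $e_L$. Let $Z$ be the exponential of the mass of the loops in the restricted block, all of which visit rungs.

By Lemma~\ref{lem:glue} and the symmetry between the layers, the restricted version of $P_j$ gives mass $\Phi_j(b)^2/(b!\,Z)$ to $b$. For these versions, the left side of \eqref{eq:aff} is
\[
\sum_b\frac{\Phi_0(b)\Phi_1(b)}{b!\,Z}.
\]
By Lemma~\ref{lem:glue} with two extra sources, this sum equals the restricted version of $g$. The integral in \eqref{eq:aff} can only increase when we pass to the marginals on finitely many rungs, and these marginals converge in total variation as the subtree grows. So \eqref{eq:aff} holds for every such marginal of $P_0$ and $P_1$. It then holds for $P_0$ and $P_1$ themselves, by martingale convergence.

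Let $\varphi_0,\varphi_1$ be the densities of $P_0,P_1$ with respect to $P_0+P_1$, and let $A_i=\{2^i\leq\varphi_1/\varphi_0<2^{i+1}\}$. The sets $A_i$ with $i\geq J$ or $i<-J$ contribute at most $(1+Z_*)2^{-J/2}$ to \eqref{eq:aff}. By \eqref{eq:g}, this is at most $g/2$ for some positive integer $J\leq CL$. Two applications of the Cauchy--Schwarz inequality give
\[
\sum_{-J\leq i<J}P_0(A_i)P_1(A_i)\geq\frac{g^2}{8J}.
\]
On $A_i\times A_i$, the densities of $P_0\otimes P_1$ and $P_1\otimes P_0$ differ by a factor of at most $2$. Their overlap is therefore at least $g^2/(16J)$, and \eqref{eq:g} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:overlap}
We have $\ov(\nu_0,\nu_1)>0$.
\end{lemma}

\begin{proof}
Let $l=2L+1$, and consider a path $e=e_0,\dots,e_l=f$. For $j\in\{0,1\}$, let $\pi_j$ be the law of $W$ over $T_e\setminus T_f$, given $\sigma_e=j$ and restricted to the event $\sigma_f=1-j$. This region consists of two blocks of length $L$ and a central piece between $e_L$ and $e_{L+1}$.

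Keep only the contribution in which $e_L$ has state $j$, the edge $e_{L+1}$ has state $1-j$, and the two sources of the central piece are linked directly through the rung between these two edges. Let $Q$ be the law of the rung occupation field of the soup in the central piece, increased by one on that rung. By \eqref{eq:rule},
\[
\pi_0\geq c\,P_0\otimes Q\otimes P_1,\qquad\pi_1\geq c\,P_1\otimes Q\otimes P_0,
\]
with $c=x^2\min\{\zeta,1/\zeta\}Z_*^{-3}$. There are $n=(k-1)^l$ choices of $f$. Since $kx>1$, Lemma~\ref{lem:block} allows us to fix $L$ so large that
\begin{equation}\label{eq:unstable}
n\,\ov(\pi_0,\pi_1)\geq2 .
\end{equation}

Put $\varepsilon=1/(2n^2)$. Let $\nu_j^{(i)}$ be the marginal of $\nu_j$ on the rungs at distance less than $il$ from the head of $e$. We prove by induction that $\ov(\nu_0^{(i)},\nu_1^{(i)})\geq\varepsilon$ for all $i$. For $i=0$ there are no such rungs, and the overlap is $1$.

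Assume the claim for $i$, and choose a measure $\lambda\leq\nu_0^{(i)}\wedge\nu_1^{(i)}$ of mass $\varepsilon$. We now mark some of the $n$ edges $f$, independently given the soup. If $\sigma_f=j\in\{0,1\}$, we mark $f$ with probability $d\lambda/d\nu_j^{(i)}$, evaluated at the values of $W$ over $T_f$. Edges in other states are not marked. Given the states of $e$ and of all the edges $f$, the marks are independent, and each has probability at most $\varepsilon$.

Let $\beta_j^f$ be the part of $\nu_j^{(i+1)}$ on which $f$ is marked, and let $\alpha_j^f$ be the part on which $f$ is the only marked edge. These two measures differ by a mass of at most $n\varepsilon^2$, and $\sum_f\alpha_j^f\leq\nu_j^{(i+1)}$. On the event that $f$ is marked, the relevant values over $T_f$ are distributed according to $\lambda$ in either state. Hence $\beta_j^f$ dominates a marginal of $\pi_j\otimes\lambda$, and $\ov(\beta_0^f,\beta_1^f)\geq\varepsilon\ov(\pi_0,\pi_1)$. By \eqref{eq:unstable},
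\[
\ov\big(\nu_0^{(i+1)},\nu_1^{(i+1)}\big)\geq\sum_f\ov(\alpha_0^f,\alpha_1^f)\geq2\varepsilon-2n^2\varepsilon^2=\varepsilon .
\]
This completes the induction. Letting $i\to\infty$ gives $\ov(\nu_0,\nu_1)\geq\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Every loop crosses the cut $\{e^1,e^2\}$ an even number of times, so $N(e^1)$ and $N(e^2)$ have the same parity. If the two layers were independent given $W$, this parity would be conditionally independent of itself, and hence almost surely a function of $W$. The laws of $W$ given $\sigma_e=0$ and given $\sigma_e=1$ would then be mutually singular; note that both events have positive probability. But these laws are $\nu_0\otimes\nu_0$ and $\nu_1\otimes\nu_1$, with one factor for each side of $e$, and their overlap is positive by Lemma~\ref{lem:overlap}.
\end{proof}

\section{Ordinary loops and an open case}

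The proofs of Theorems~\ref{thm:global} and~\ref{thm:periodic} use the non-backtracking condition only to exclude reversals when counting symmetries, and in the choice of $u$. Suppose that backtracking is allowed, and give each loop or unoriented walk its weight $x(\cdot)$ divided by the order of its symmetry group, reversals included. This defines the soup of unoriented loops with $c=1$ studied in \cite{Wer}. Formula \eqref{eq:count} and Lemma~\ref{lem:glue} hold with the same proofs, and \eqref{eq:super} holds with $\kappa=\sup_v\sum_{e\ni v}x_e$ and $u(p)=\sqrt{x_p}$. Both theorems therefore apply to that soup as well.

The main case left open is that of a non-periodic cut in $\IZ^d$, $d\geq3$, at $x=1/(2d-1)$. The method of Section~\ref{sec:sub} does not reach it because the Green's function is not summable. The method of Section~\ref{sec:crit} controls only averages along the cut. We expect the Markov property to hold in this case too.

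\end{document}
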